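# The Critical Number of Linear Constraints for Unitary Level Correlations in Gaussian Random-Matrix Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Hamiltonian from the $N\times N$ Gaussian unitary ensemble is subjected to $qN^2$ arbitrary homogeneous linear constraints. We determine how large $q$ may be if the density-density correlator at a fixed bulk energy $E$ is to keep its unconstrained form, whatever the constraints are. In units where the semicircle has radius 2, the critical value is $E^2(4-E^2)/8$ for $0<|E|<\sqrt2$, while for $|E|>\sqrt2$ there is no restriction. If no two states are decoupled, the critical value is $1/2$ throughout $|E|<\sqrt2$, the centre included. The derivation is rigorous and covers the correlators of all orders.

## CONTENTS

- I. Introduction
- II. Density of States
- III. Massive Modes
  - A. Counting of Constraints
  - B. Support of a Soft Mode
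  - C. Bound on the Saddle Point
  - D. Diffuson and Cooperon Gaps
  - E. Real Energies
- IV. Fock-Space Formalism
  - A. Basic Ideas
  - B. Wick Identities
  - C. Pairs of Eigenvectors
  - D. Probability Estimate
- V. Correlation Functions
  - A. Reference Resolvent
  - B. Ward Identities
  - C. Convergence
  - D. Sharpness
- Appendix A
- Appendix B
- References

## I. Introduction

The level correlations of complex quantum systems without time-reversal symmetry are commonly modelled by the Gaussian unitary ensemble (GUE) [1]. Its density-density correlator can be obtained by the supersymmetry method [2], and Zuk [3] has presented that calculation in detail for the centre of the spectrum. In a realistic Hamiltonian, however, selection rules or the few-body nature of the interaction force many linear combinations of matrix elements to vanish. Papenbrock, Pluhař and Weidenmüller [4] introduced the constrained Gaussian ensembles to describe this situation, and asked how many constraints the GUE correlations can survive.

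To define these ensembles, let $V$ be any real subspace of the Hermitian $N\times N$ matrices, of dimension $(1-q)N^2$. Choose a basis $B_a$ of $V$ with $\operatorname{Tr}B_aB_b=\delta_{ab}$, and put

$$H=N^{-1/2}\sum_a g_aB_a , \tag{1.1}$$

where the $g_a$ are independent standard real Gaussian variables. This is the GUE conditioned to lie in $V$. Both $V$ and $q$ may depend on $N$. An overbar will denote the ensemble average, and $\langle X\rangle=N^{-1}\operatorname{Tr}X$.

Pluhař and Weidenmüller [5] argued, using supersymmetry and a formal large-$N$ expansion, that GUE correlations persist up to a critical number of constraints. Their number is $N(N-1)/2$, less a term that depends on the degeneracies of the constraining matrices. Rigorous universality theorems for correlated matrices [6–8] assume a decay of correlations, together with $\overline{(\operatorname{Tr}BH)^2}\ge cN^{-1}\operatorname{Tr}B^2$ for all Hermitian $B$. A single constraint violates the latter condition. Degenerate covariances have been treated when they have a special structure, as for band matrices [9,10] and the linearizations of matrix polynomials [11]. Here we assume no structure.

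When $q$ is of order one, the density of states need not be semicircular. It is determined by the matrix saddle-point (or Dyson) equation

$$-M(z)^{-1}=z+\mathcal S[M(z)],\qquad \mathcal S[X]=\overline{HXH}, \tag{1.2}$$

which for $\operatorname{Im}z>0$ has a unique solution with $\operatorname{Im}M>0$, analytic in $z$ [12]. We set

$$\rho=\frac1\pi\limsup_{\eta\to0^+}\operatorname{Im}\langle M(E+i\eta)\rangle ,$$

and call a fixed energy $E$ a *bulk energy* if $\liminf_{N\to\infty}\rho>0$. We shall arrive at the following result.

**Theorem.** *Let $E$ be a bulk energy, and suppose that one of these conditions holds:*

*(a) $|E|>\sqrt2$;*

*(b) $0<|E|\le\sqrt2$ and*

$$\limsup_{N\to\infty}q<q_{\rm c}(E)\equiv\tfrac18E^2(4-E^2); \tag{1.3}$$

*(c) $\limsup q<1/2$, and $\overline{|x^\dagger Hy|^2}\ge c_0/N$ for all unit vectors $x,y$, with $c_0>0$ fixed.*

*Then the rescaled levels $x_n=\pi N\rho\,(E_n-E)$ converge in distribution to the sine process. Their correlation functions of every order, integrated against continuous functions of compact support, converge to $\det[\sin(x_j-x_k)/\pi(x_j-x_k)]$. In particular, in the same weak sense, the connected correlator of $N^{-1}\operatorname{Tr}\delta(E-H)$ satisfies*

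$$\rho^{-2}\,C(E_1,E_2)\longrightarrow\pi\delta(x)-\frac{\sin^2x}{x^2},\qquad x=\pi N\rho\,(E_1-E_2). \tag{1.4}$$

*The number $\sqrt2$ in (a) cannot be lowered. For $|E|<\sqrt2$, neither $q_{\rm c}(E)$ in (b) nor $1/2$ in (c) can be raised.*

The formula of Ref. [3] is the instance $q=0$, $E=0$ of case (c). We shall also see that if $q\to0$, then every $E$ with $0<|E|<2$ is a bulk energy, so that the theorem applies with no further assumption.

The reduction to a single $4\times4$ supermatrix is not available without unitary invariance, and we proceed differently. In Sections II and III we show, by counting dimensions, that all modes but one around the saddle point are massive. This is where the critical curve arises. In Section IV we deduce that pairs of eigenvectors near $E$ are ergodic. In Section V this reduces the Ward identities to those of the GUE.

Several ingredients are borrowed.

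- The symmetric form of Eq. (1.2) and its Perron–Frobenius analysis come from Refs. [7,13]. The commutative version of Eq. (2.6) is in Ref. [14].
- Creation and annihilation operators were used to bound Gaussian matrices in Ref. [15]. The factorization (B.1) follows Lehner's approach to free operators [16], and our splitting into two waves resembles the non-backtracking method for graphs [17].
- The route from eigenvector ergodicity to universality through Ward identities was proposed by Bourgade and Huang [18], and carried out for polynomials by Guionnet, Huang and Wang [11].

In Section V we quote one theorem from Ref. [18] and one from Ref. [19].

## II. Density of States

We write $X^\dagger$ for the adjoint, $X^*$ for the complex conjugate and $\|X\|$ for the operator norm. We also use $\|X\|_2=\langle X^\dagger X\rangle^{1/2}$ and $\|X\|_{\rm HS}=\sqrt N\|X\|_2$. For a linear map acting on matrices, the norm refers to $\|\cdot\|_2$ and the trace is denoted by $\operatorname{Sp}$. Positive constants $C,c,\gamma$ are independent of $N$.

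Bessel's inequality, $\sum_a|\operatorname{Tr}B_aX|^2\le\|X\|_{\rm HS}^2$, applied to matrices of rank one, gives

$$0\le\mathcal S[X]\le\langle X\rangle\quad(X\ge0),\qquad\|\mathcal S[X]\|\le\langle|X|\rangle . \tag{2.1}$$

Let $z=E+i\eta$ with $0<\eta\le1$, and put $J=\operatorname{Im}M$ and $X=J^{-1/2}(\operatorname{Re}M)J^{-1/2}$. Then

$$M=T^\dagger UT,\qquad U=(X+i)(1+X^2)^{-1/2},\qquad T=(1+X^2)^{1/4}J^{1/2}. \tag{2.2}$$

The matrix $U$ is unitary and commutes with $f=\operatorname{Im}U$, where $0<f\le1$. With $\Theta=TT^\dagger$ and $A_a=N^{-1/2}TB_aT^\dagger$, we introduce the diffuson and cooperon maps

$$F[Y]=\sum_aA_aYA_a,\qquad F_{\rm c}[Y]=\sum_aA_aYA_a^* . \tag{2.3}$$

Both are self-adjoint. Eq. (1.2) and its imaginary part now read

$$-U^\dagger=z\Theta+F[U],\qquad f=\eta\Theta+F[f], \tag{2.4}$$

and $\langle J\rangle=\langle f\Theta\rangle$.

Three inequalities will be used repeatedly:

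$$\|F\|\le1,\qquad F[Y]\le\langle Y\Theta\rangle\,\Theta\quad(Y\ge0),\qquad|z|\Theta\le1+F[1]. \tag{2.5}$$

For the first, $F$ preserves positivity, so $\|F\|$ is an eigenvalue with a positive semi-definite eigenvector. Pairing that eigenvector with the equation for $f$ gives the bound. The second is Eq. (2.1). The third follows from Eq. (2.4), because $|y^\dagger F[U]y|\le y^\dagger F[1]y$.

Suppose now that $\langle J\rangle\ge\kappa$ for a fixed $\kappa>0$. In cases (a) and (b), Eq. (2.4) yields

$$\|\Theta\|_2\le2/|E|. \tag{2.6}$$

In case (c) we have $F[Y]\ge c_0\langle Y\Theta\rangle\Theta$ for $Y\ge0$. Hence $1\ge F[f]\ge c_0\kappa\Theta$, and $T$ is bounded. In all three cases, therefore,

$$\|\Theta\|_2\le C,\qquad\|M^{-1}\|\le|z|+\langle\Theta\rangle\le C,\qquad\|f\|_2\ge c. \tag{2.7}$$

Since $T^{-1}=M^{-1}T^\dagger U$, a bound on $T$ entails one on $T^{-1}$. Moreover, $\det\Theta=|\det M|\ge C^{-N}$ and $\langle\Theta\rangle\le C$. Thus at most a fraction $C/\ln(1/\tau)$ of the eigenvalues of $\Theta$ lie below any $\tau\in(0,1)$.

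## III. Massive Modes

We shall prove that, for large $N$ and small $\eta$, the inequality $\langle J\rangle\ge\kappa$ implies:

(i) $\|T\|+\|T^{-1}\|\le C$;

(ii) all eigenvalues of $F_{\rm c}$, and all but the largest of $F$ (counted with multiplicity), lie in $[-1+\gamma,1-\gamma]$.

It is enough to take an arbitrary sequence with $N\to\infty$, $\eta\to0$ and $\langle J\rangle\ge\kappa$, and to establish these bounds on a subsequence. We pass to subsequences freely, and assume in particular that $q$ converges.

### A. Counting of Constraints

Let $\mathcal N$ be a map on the Hermitian matrices with $0\le\mathcal N\le1$ as a quadratic form. We claim that, for $0<\tau<1$,

$$N^{-2}\operatorname{Sp}\mathcal N\le q+\frac{C}{\ln(1/\tau)}+\tau^{-2}\sum_a\langle A_a\,\mathcal N[A_a]\rangle . \tag{3.1}$$

To see this, let $\mathcal C$ be the non-negative map with quadratic form $\sum_a(\operatorname{Tr}B_aT^\dagger YT)^2$. Suppose that $T^\dagger YT\in V$ and that $Y$ is supported where $\Theta\ge\tau$. The form then equals $\operatorname{Tr}Y\Theta Y\Theta\ge\tau^2\operatorname{Tr}Y^2$. Such $Y$ make up a subspace of codimension at most $[q+C/\ln(1/\tau)]N^2$, and by the minimax principle this bounds the number of eigenvalues of $\mathcal C$ below $\tau^2$. Evaluating $\operatorname{Sp}\mathcal N$ in an eigenbasis of $\mathcal C$, and using $\operatorname{Sp}\mathcal C\mathcal N=N^2\sum_a\langle A_a\mathcal N[A_a]\rangle$, we obtain Eq. (3.1).

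In particular, if the sum in Eq. (3.1) tends to zero, then $N^{-2}\operatorname{Sp}\mathcal N$ is asymptotically at most $q$.

### B. Support of a Soft Mode

We call a sequence of matrices $P\ge0$ with $\|P\|_2=1$ *soft* if $\langle PF[P]\rangle\to1$. As $\|F\|\le1$, this is equivalent to $\|F[P]-P\|_2\to0$. By Eqs. (2.4) and (2.7), $\hat f=f/\|f\|_2$ is soft.

Let $P$ be soft, and let $e=e_t$ be its spectral projector on $(t,\infty)$. In this section and the next two, $o(1)$ refers to the limit along the sequence followed by $t\to0$. We may assume that the eigenvalue distribution of $P$ converges. If the limit gives weight $\alpha$ to $(0,\infty)$, then

$$\langle e\rangle=\alpha+o(1),\qquad\|e_{t^2}-e_t\|_2=o(1),\qquad\langle P\rangle\le\sqrt\alpha+o(1). \tag{3.2}$$

Since $te\le P$, we have $\langle(1-e_{t^2})F[e]\rangle\le t+t^{-1}\|F[P]-P\|_2$. Consequently,

$$\sum_a\|eA_a(1-e)\|_2^2=\langle(1-e)F[e]\rangle=o(1). \tag{3.3}$$

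Taking for $\mathcal N$ the projector onto the two off-diagonal blocks defined by $e$, we conclude from Eq. (3.1) that

$$2\alpha(1-\alpha)\le\lim q . \tag{3.4}$$

On the other hand, the support cannot be small. Eq. (2.5) gives $\langle PF[P]\rangle\le\langle P\Theta\rangle^2$ and $|z|\langle P\Theta\rangle\le\langle P\rangle+\langle F[P]\rangle$. With Eq. (3.2), these imply

$$\alpha\ge E^2/4 . \tag{3.5}$$

Now $q_{\rm c}(E)$ is exactly the value of $2\alpha(1-\alpha)$ at $\alpha=E^2/4$ and at $\alpha=1-E^2/4$. In case (b), Eqs. (3.4) and (3.5) therefore force

$$\alpha>\tfrac12,\qquad1-\alpha<E^2/4 . \tag{3.6}$$

In case (a), Eq. (3.6) follows from Eq. (3.5) alone.

In case (c), $\Theta$ and $\Theta^{-1}$ are bounded. The inequality $\langle PF[P]\rangle\le C\langle P\rangle^2$ gives $\alpha>0$. Eq. (3.3) and $F[e]\ge c\langle e\rangle$ then give $\alpha=1$. Thus $\alpha>1/2$ in every case.

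### C. Bound on the Saddle Point

Statement (i) remains to be shown in cases (a) and (b). Let us take $P=\hat f$. By Eqs. (2.5) and (3.3),

$$|E|\,\langle(1-e)\Theta\rangle\le\langle1-e\rangle+\langle F[1-e]\rangle\le2(1-\alpha)+o(1).$$

In view of Eq. (3.6), we can fix $t$ so that eventually $\langle(1-e)\Theta\rangle\le|E|/2$. For this $t$ we have $F[e]\le t^{-1}F[\hat f]\le C$. Using Eq. (2.5) again, we find

$$|E|\,\Theta\le1+F[e]+F[1-e]\le C+\tfrac12|E|\,\Theta . \tag{3.7}$$

Hence $\Theta$ is bounded, and (i) follows.

### D. Diffuson and Cooperon Gaps

Suppose that two eigenvalues of $F$ tend to $1$. In the plane of two corresponding Hermitian eigenvectors there is, by continuity, a normalized $Y=Y_+-Y_-$ whose positive and negative parts have equal norm. Since $\langle Y_+F[Y_-]\rangle\ge0$, both $\sqrt2\,Y_+$ and $\sqrt2\,Y_-$ are soft. Their supports are orthogonal, which contradicts $\alpha>1/2$. The second eigenvalue therefore stays away from $1$, and every soft $P$ satisfies $\|P-\hat f\|_2\to0$.

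If any other part of (ii) fails, there are matrices with $\|Y\|_2=1$ and

$$\sum_a\langle Y^\dagger A_aY\,\varsigma(A_a)\rangle\ge1-o(1), \tag{3.8}$$

where $\varsigma(A)$ is one of $-A$, $A^*$, $-A^*$. Write $Y=P\Omega$ with $P\ge0$ and $\Omega$ unitary. The map $\mathcal R[A]=\Omega\,\varsigma(A)\,\Omega^\dagger$ is orthogonal on the Hermitian matrices. Put $\tilde P=\Omega^\dagger P\Omega$ for the first choice of $\varsigma$, and $\tilde P=(\Omega^\dagger P\Omega)^*$ for the other two.

The left side of Eq. (3.8) is the scalar product of the families $P^{1/2}A_aP^{1/2}$ and $P^{1/2}\mathcal R[A_a]P^{1/2}$. Their squared norms are $\langle PF[P]\rangle$ and $\langle\tilde PF[\tilde P]\rangle$, both at most $1$. It follows that $P$ and $\tilde P$ are soft, and that

$$\sum_a\big\|P^{1/2}(A_a\pm\mathcal R[A_a])P^{1/2}\big\|_2^2\longrightarrow2\pm2 . \tag{3.9}$$

In case (a) we use the upper sign, and increase the sum by completing the $B_a$ to an orthonormal basis of all Hermitian matrices. For a complete basis, $\sum B_aXB_a=\operatorname{Tr}X$ and $\sum B_aXB_a^*=X^{\rm T}$. The cross term then equals $-2|\langle Y\Theta\rangle|^2$ for the first choice of $\varsigma$, and is $O(1/N)$ for the others. By Eq. (2.6),

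$$4\le\langle P\Theta\rangle^2+\langle\tilde P\Theta\rangle^2+o(1)\le8/E^2+o(1),$$

contrary to $E^2>2$.

In cases (b) and (c) we use the lower sign. Let $e,\tilde e$ be the spectral projectors of $P,\tilde P$ on $(t,\infty)$. Since $e\mathcal R[A]e=\mathcal R[\tilde eA\tilde e]$, Eq. (3.9) gives $\sum_a\|eA_ae-\mathcal R[\tilde eA_a\tilde e]\|_2^2=o(1)$.

We also have $\|e-\tilde e\|_2=o(1)$. Indeed, $\|P-\tilde P\|_2\to0$, and by Eq. (3.2) each projector can be approximated by a Lipschitz function that rises from $0$ to $1$ on $[t^2,t]$. As $F[1]$ is bounded, we may replace $\tilde e$ by $e$. Together with Eq. (3.3), this shows that the form

$$\langle A\,\mathcal N[A]\rangle=2\|eA(1-e)\|_2^2+\tfrac14\|eAe-\mathcal R[eAe]\|_2^2$$

sums to $o(1)$ over the $A_a$. It also satisfies $0\le\mathcal N\le1$.

The trace of $A\mapsto e\mathcal R[A]e$ is either $-|\operatorname{Tr}e\Omega|^2$ or $\pm\operatorname{Tr}[e\Omega(e\Omega)^*]$, and is thus at most $N$. Eq. (3.1) now yields

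$$\lim q\ge2\alpha(1-\alpha)+\tfrac12\alpha^2\ge\tfrac12 , \tag{3.10}$$

where the last step holds for $1/3\le\alpha\le1$. This contradicts the hypothesis and completes the proof of (ii).

### E. Real Energies

For large $N$ and small $\eta$ we also have

$$\operatorname{Re}\langle Y^\dagger UF[Y]U\rangle\le(1-c)\|Y\|_2^2 . \tag{3.11}$$

Otherwise, by (ii), a normalized $Y$ would approach $\hat f$ up to a phase. But at $Y=\hat f$ the left side is $1-2\langle f^4\rangle/\langle f^2\rangle+O(\eta)\le1-2\langle f^2\rangle+O(\eta)$.

Differentiating Eq. (1.2) and writing $dM/dz=T^\dagger YT$, we obtain $Y=U(\Theta+F[Y])U$. Eq. (3.11) bounds $\|Y\|_2$, and Eq. (2.1) then bounds $\|Y\|$. Thus

$$\|dM/dz\|\le C\quad\text{as long as}\quad\langle J\rangle\ge\kappa . \tag{3.12}$$

At a bulk energy, choose $\kappa<\frac\pi2\liminf\rho$. By Eq. (3.12) and continuity, $\langle J\rangle\ge\kappa$ holds on a whole interval $0<\eta\le c$. Hence $M=M(E+i0)$ exists, and $\|M(E+i\eta)-M\|\le C\eta$.

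From now on, $T$ and $U$ denote limit points as $\eta\to0$ at fixed $N$. They satisfy (i), (ii), Eq. (3.11), and Eq. (2.4) with $\eta=0$. In particular $F[f]=f$. We put $\nu=\langle J\rangle=\pi\rho$, so that $c\le\nu\le C$.

## IV. Fock-Space Formalism

### A. Basic Ideas

We fix the parameters

$$\theta=N^{-1/1000},\quad\epsilon=\theta^{20},\quad p=\lceil\theta^{-2}\rceil,\quad d=\lceil\theta^{-50}\rceil,\quad n=\lceil\ln^2N\rceil .$$

The *window* is the span of the eigenvectors of $H$ whose energies lie within $\theta^{21}$ of $E$. We identify matrices with vectors of $\mathbb C^N\otimes\mathbb C^N$ through $xy^\dagger\leftrightarrow x\otimes y^*$.

Our aim is the following ergodic property. Let $Z$ be a deterministic operator on this space with $\|Z\|\le1$. Outside an event of probability at most $e^{-N^c}$, all matrices $X,Y$ supported on the window satisfy

$$\big|\operatorname{Tr}X^\dagger Z[Y]-\omega(Z)\operatorname{Tr}X^\dagger Y\big|\le C\theta\|X\|_{\rm HS}\|Y\|_{\rm HS},\qquad\omega(Z)=\frac{\operatorname{Sp}Z(J\otimes J^*)}{(\operatorname{Tr}J)^2}. \tag{4.1}$$

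We first prove it for *states*, by which we mean polynomials $\psi(g)$ with values in $\mathbb C^N\otimes\mathbb C^N$. Their scalar product is $(\psi,\psi')=\overline{\psi^\dagger\psi'}$. With $\partial_a=\partial/\partial g_a$, we have $g_a=\partial_a+\partial_a^\dagger$ and $[\partial_a,\partial_b^\dagger]=\delta_{ab}$. Every state below has degree at most $2d$, so that $\sum_a\|\partial_a\psi\|^2\le2d\|\psi\|^2$. Operator bounds refer to such states.

We define four families of matrices, with their creation operators and transfer maps:

$$A_a^{(1)}=-UA_a,\quad A_a^{(2)}=-U^\dagger A_a,\quad A_a^{(3)}=A_a^{(1)*},\quad A_a^{(4)}=A_a^{(2)*},$$

$$K_j=\sum_aA_a^{(j)}\partial_a^\dagger,\qquad\Phi_{jk}[X]=\sum_aA_a^{(j)\dagger}XA_a^{(k)},\qquad\Psi_{jk}=\tfrac12(1+\Phi_{jk}). \tag{4.2}$$

Here $K_j$ acts on the first tensor factor, and a prime will indicate action on the second. Note that $K_j$ commutes with $K_l'$.

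Each $\Phi_{jk}$ is a contraction. For example, $\Phi_{11}[X]=F[U^\dagger XU]$, $\Phi_{12}[X]=F[U^\dagger XU^\dagger]$ and $\Phi_{13}[X]=F_{\rm c}[U^\dagger XU^*]$. Let $\mathcal P_j$ be the orthogonal projector onto $f$ for $j=1,2$, and onto $f^*$ for $j=3,4$. Statement (ii) and Eq. (3.11) give

$$\|\Phi_{jj}^r-\mathcal P_j\|\le(1-\gamma)^r,\qquad\|\Psi_{jk}\|\le1-c\quad(j\ne k). \tag{4.3}$$

Let $Z^\Gamma$ denote the partial transpose of $Z$, whose norm does not depend on which factor is transposed. Appendix A shows that

$$\|\Phi_{jk}[X]\|\le C\|X\|_2,\qquad\big\|\big((\Phi_{jk}\otimes1)[Z]\big)^\Gamma\big\|\le C\sqrt N\,\|Z\|. \tag{4.4}$$

The first inequality gives $\|\Phi_{jj}^r[1]\|\le C$. By the Cauchy–Schwarz inequality, therefore, $\|(\Phi_{jk}^r\otimes1)[Z]\|\le C\|Z\|$ uniformly in $r$.

### B. Wick Identities

For normalized states, normal ordering produces

$$(K_j\psi,ZK_k\psi')=(\psi,(\Phi_{jk}\otimes1)[Z]\psi')+O\big(d\,\|Z^\Gamma\|/N\big), \tag{4.5}$$

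$$\begin{aligned}(K_jK_l'\psi,ZK_kK_m'\psi')={}&(\psi,(\Phi_{jk}\otimes\Phi_{lm})[Z]\psi')\\&+(\psi,(\Phi_{jm}\otimes\Phi_{lk})[Z\mathsf X]\,\mathsf X\psi')+O\big(d^2\|Z\|/\sqrt N\big),\end{aligned} \tag{4.6}$$

where $\mathsf X$ exchanges the two factors. The errors are estimated in Appendix A.

Iteration of Eq. (4.5) gives $\|K_j^r\psi\|^2\le C+C(d/N)\sum_{s<r}\|K_j^s\psi\|^2$. Since $d^2\ll N$, we conclude that, for a matrix $X$ acting on the first factor,

$$\|K_j^r\|\le C,\qquad(K_j^r\psi,XK_k^r\psi')=(\psi,\Phi_{jk}^r[X]\psi')+O\big(d^2\|X\|/N\big). \tag{4.7}$$

The averages $Q_j=p^{-1}\sum_{r=0}^{p-1}K_j^r$ are therefore bounded, and $\|(K_j-1)Q_j\|\le C\theta^2$.

An approximate eigenstate is a superposition of two waves, one nearly invariant under $K_1$ and the other under $K_2$. Precisely, let $D=T(H-E)T^\dagger$. In Appendix B we prove that, for $\psi$ of degree at most $d$,

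$$\|\psi\|\le C,\quad\|D\psi\|\le C\epsilon\quad\Longrightarrow\quad\|\psi-Q_1\psi-Q_2\psi\|\le C\theta . \tag{4.8}$$

Complex conjugation gives the same statement for $D^*$, $Q_3'$ and $Q_4'$ on the second factor.

### C. Pairs of Eigenvectors

Let $\psi$ satisfy the hypothesis of Eq. (4.8) on both factors. Then

$$\psi=\sum_{j=1,2}\ \sum_{l=3,4}\zeta_{jl}+O(\theta),\qquad\zeta_{jl}=Q_jQ_l'\psi ,$$

and $\zeta_{jl}$ is invariant under both $K_j$ and $K_l'$ up to $O(\theta^2)$. For bounded $Z$, Eq. (4.6) therefore gives

$$(\zeta_{jl},Z\zeta_{km})=(\zeta_{jl},Z_1\zeta_{km})+(\zeta_{jl},Z_2\mathsf X\zeta_{km})+O(\theta^2), \tag{4.9}$$

with $Z_1=(\Phi_{jk}\otimes\Phi_{lm})[Z]$ and $Z_2=(\Phi_{jm}\otimes\Phi_{lk})[Z\mathsf X]$.

The operators $Z_1,Z_2$ remain bounded under further applications of the same transfer maps, and by Eq. (4.4) their partial transposes remain $O(\sqrt N)$. According to Eq. (4.5), each such application changes the matrix element by $O(\theta^2)$. Now $\Psi^n$ is a convex combination of the powers $\Phi^r$ with $r\le n$. At a cost $O(n\theta^2)$, we may thus make the replacements

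$$Z_1\to(\Psi_{jk}^n\otimes\Psi_{lm}^n)[Z_1],\qquad Z_2\to(\Psi_{jm}^n\otimes1)[Z_2].$$

Since $j\ne m$, Eq. (4.3) shows that the second operator is $O(Ne^{-cn})$. To the same accuracy, the first equals $\delta_{jk}\delta_{lm}(\mathcal P_j\otimes\mathcal P_l)[Z]$. We conclude that

$$\operatorname{Sp}Z(f\otimes f^*)=0\quad\Longrightarrow\quad|(\psi,Z\psi)|\le C\theta . \tag{4.10}$$

### D. Probability Estimate

To prove Eq. (4.1), we may assume that $Z$ is Hermitian. Put

$$Z_0=Z-\omega(Z),\qquad W=(H-E)^2\otimes1+1\otimes(H^*-E)^2 .$$

We claim that every normalized state $\chi$ of degree at most $d$ obeys

$$-C\epsilon^{-2}\le(\chi,(Z_0-2\epsilon^{-2}W)\chi)\le C_1\theta . \tag{4.11}$$

The lower bound holds because $THT^\dagger=-U^\dagger K_1-K_1^\dagger U$ is bounded on states. The upper bound is immediate if $(\chi,W\chi)>\epsilon^2$, since $\|Z_0\|\le2$. Otherwise, we write $\chi=(T\otimes T^*)^\dagger\psi$ and apply Eq. (4.10) to $(T\otimes T^*)Z_0(T\otimes T^*)^\dagger$. The hypotheses are met owing to (i) and $J=T^\dagger fT$.

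Let $Y=1+a(Z_0-2\epsilon^{-2}W)$, where $a=c\epsilon^2$ with $c$ small. Its compression to degree at most $d$ lies between $0$ and $1+C_1a\theta$. Since $Y$ is quadratic in $g$, its first $r=\lfloor d/2\rfloor$ powers, applied to a constant vector, do not leave that space. Summing over a basis of constant vectors, we obtain

$$\overline{\operatorname{Sp}Y^{2r}}\le N^2(1+C_1a\theta)^{2r}.$$

By Markov's inequality, $Z_0\le2\epsilon^{-2}W+2C_1\theta$ holds as a matrix inequality, except with probability at most

$$N^2e^{-cd\epsilon^2\theta}\le N^2e^{-c\theta^{-9}}.$$

On matrices supported on the window, $W\le2\epsilon^2\theta^2$. The same argument applies to $-Z_0$, and Eq. (4.1) follows.

## V. Correlation Functions

### A. Reference Resolvent

Let $G(z)=(H-z)^{-1}$, $\eta_0=\theta^{43}$ and $z_0=E+i\eta_0$. Write $G_0=G(z_0)$ and $M_0=M(z_0)$. Theorem 2.8 of Ref. [19] states that a centred Gaussian Hermitian matrix, whose entries have a covariance matrix of norm $v^2$, satisfies

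$$\|\overline{G(z)}-M(z)\|\le v^2\,\|\overline{H^2}\|\,(\operatorname{Im}z)^{-5}. \tag{5.1}$$

In our case $v^2\le1/N$ and $\|\overline{H^2}\|\le1$.

For $\|X\|\le1$, the function $\langle XG_0\rangle$ of $g$ has Lipschitz constant at most $1/(N\eta_0^2)$. By Gaussian concentration and Eq. (5.1), it lies within $N^{-1/4}$ of $\langle XM_0\rangle$, except with probability at most $4\exp(-cN^{3/2}\eta_0^4)$.

We take $X=1$, and also $X=N\mathcal S[yx^\dagger]$ with $x,y$ in a $\frac14$-net of the unit sphere of cardinality $C^N$. Outside an event of probability at most $e^{-N}$, this gives

$$|\langle G_0-M_0\rangle|+\|\mathcal S[G_0-M_0]\|\le CN^{-1/4}. \tag{5.2}$$

### B. Ward Identities

We introduce the microscopic variable $w$ through $z=E+w/(N\nu)$, and set

$$s(w)=\frac{\langle G(z)\rangle-\operatorname{Re}\langle M\rangle}{\nu}=\sum_n\frac1{x_n-w}-\frac{\operatorname{Re}\langle M\rangle}{\nu}.$$

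Let $\Pi[X]=\sum_aB_a\operatorname{Tr}B_aX$. For finitely many points $w_j$, write $s_j=s(w_j)$ and $G_j=G(z_j)$. Gaussian integration by parts in $\langle HG\rangle=1+z\langle G\rangle$ gives the exact identity

$$\overline{\big(1+z\langle G\rangle+\langle G\mathcal S[G]\rangle\big)\prod_js_j}+\frac1{\nu N^3}\sum_j\overline{\operatorname{Tr}\big(G\,\Pi[G_j^2]\big)\prod_{l\ne j}s_l}=0 . \tag{5.3}$$

We take all spectral parameters within $\eta_0$ of $E$, with $|\operatorname{Im}w|,|\operatorname{Im}w_j|\ge c$. We work on the event where Eq. (5.2) holds, and where Eq. (4.1) holds for $\Pi$ and for the bounded operator $\mathcal S[M]\otimes1$. The complement is negligible, since all terms are bounded by powers of $N$.

The two averages that we need are

$$\sigma\equiv\omega(\Pi)=\frac{\langle J\mathcal S[J]\rangle}{\nu^2}=\frac{\langle f^2\rangle}{\nu^2}\ge c,\qquad\omega(\mathcal S[M]\otimes1)=\frac{\langle J\mathcal S[M]\rangle}{\nu}=-\frac E2+i\sigma\nu . \tag{5.4}$$

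The last equality uses the imaginary part of $1+E\langle M\rangle+\langle M\mathcal S[M]\rangle=0$.

Now write $G=G_0+\Delta$, so that the first bracket in Eq. (5.3) becomes

$$\big(1+z\langle G_0\rangle+\langle G_0\mathcal S[G_0]\rangle\big)+\big\langle\Delta\,(z+2\mathcal S[G_0])\big\rangle+\langle\Delta\mathcal S[\Delta]\rangle .$$

The first term is $O(\theta)$, by Eqs. (1.2) and (5.2) and $\|G_0\|\le1/\eta_0$. In the second, $z+2\mathcal S[G_0]=E+2\mathcal S[M]+O(\theta)$ in norm. In terms of the eigenvectors $u_n$ of $H$ and the eigenvalues $\Delta_n$ of $\Delta$, the third is

$$N^{-2}\sum_{m,n}\Delta_m\Delta_n\,\|\Pi[u_mu_n^\dagger]\|_{\rm HS}^2 .$$

For levels outside the window, $|\Delta_n|\le C\eta_0/\theta^{42}=C\theta$. For those inside, Eqs. (4.1) and (5.4) apply. The bracket is consequently $2i\sigma\nu\langle\Delta\rangle+\sigma\langle\Delta\rangle^2$, with an error $O(\theta)(1+\langle|\Delta|\rangle)^2$. Since $\langle\Delta\rangle=\nu(s-i)+O(\theta)$, we arrive at

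$$1+z\langle G\rangle+\langle G\mathcal S[G]\rangle=\sigma\nu^2\big[s(w)^2+1\big]+O(\theta)\big(1+\langle|\Delta|\rangle\big)^2 . \tag{5.5}$$

For the remaining term of Eq. (5.3), we note that $\|G\|_{\rm HS}\le CN|s|^{1/2}$ and $\|G_j^2\|_{\rm HS}\le CN^2|s_j|^{1/2}$. The parts of these matrices outside the window have Hilbert–Schmidt norm at most $C\sqrt N\theta^{-42}\le\theta N$. Eq. (4.1) thus gives

$$\frac{\operatorname{Tr}(G\,\Pi[G_j^2])}{\nu N^3}=\sigma\nu^2\,\Xi(w,w_j)+O(\theta)\big(1+|s|+|s_j|\big), \tag{5.6}$$

where

$$\Xi(w,w')=\sum_n\frac1{(x_n-w)(x_n-w')^2}=\frac{\partial}{\partial w'}\,\frac{s(w)-s(w')}{w-w'} .$$

The constraints now enter the leading terms only through the common factor $\sigma\nu^2$, which cancels.

### C. Convergence

To remove the errors we need bounds on moments. Let $y_0=N\nu\eta_0$, and for an integer $r\ge2$ put

$$\Lambda=1+\sup_{1\le y\le y_0}\Big(\overline{|s(iy)|^{2r}}\Big)^{1/2r},$$

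which is finite for each $N$. At $w=iy$, integration of $dG/dz=G^2$ gives

$$\langle|\Delta|\rangle\le\nu\int_y^{y_0}\operatorname{Im}s(iy')\,\frac{dy'}{y'} .$$

The $L^{2r}$ norm of this quantity is at most $C\Lambda\ln N$. Moreover, $|\Xi(iy,\pm iy)|\le|s(iy)|$.

In Eq. (5.3), take $w=iy$, with $r-2$ of the $w_j$ equal to $iy$ and $r$ of them equal to $-iy$. The leading term is $\overline{|s(iy)|^{2r}}$, and Hölder's inequality yields

$$\Lambda^{2r}\le C_r\Lambda^{2r-2}+C_r\,\theta\ln^2\!N\;\Lambda^{2r}.$$

Hence $\Lambda$ is bounded as $N\to\infty$.

For $w$ in a compact subset of $\mathbb C\setminus\mathbb R$ and real $x$, we have $|(x-w)^{-1}-(x-i)^{-1}|\le C\operatorname{Im}(x-i)^{-1}$. The moment bounds on $s$ and $\langle|\Delta|\rangle$ therefore extend to such $w$. Eqs. (5.3), (5.5) and (5.6) now give

$$\overline{\big[s(w)^2+1\big]\prod_js(w_j)}+\sum_j\overline{\Xi(w,w_j)\prod_{l\ne j}s(w_l)}\longrightarrow0 , \tag{5.7}$$

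uniformly on compact subsets of $\mathbb C\setminus\mathbb R$, for any number of points $w_j$.

We next appeal to Theorem 1.9 of Ref. [18] with $\beta=2$. It concerns random Nevanlinna functions that have finite moments and whose representing measures are point configurations. If such functions satisfy Eq. (5.7), then the configurations converge in distribution, in the vague topology, to the sine process of intensity $1/\pi$. Our functions $s$ meet these hypotheses.

The number of $x_n$ in $[-R,R]$ is at most $(1+R^2)\operatorname{Im}s(i)$, and so has bounded moments of all orders. The correlation functions therefore converge as well. Since $N^{-1}\operatorname{Tr}\delta(E_1-H)$ is $\pi\rho$ times the density of the points $x_n$, we obtain

$$\rho^{-2}C(E_1,E_2)\longrightarrow\pi^2\Big[\frac{\delta(x)}{\pi}-\frac{\sin^2x}{\pi^2x^2}\Big],$$

which is Eq. (1.4).

Suppose finally that $q\to0$ and $0<|E|<2$. Realizing $H$ as the projection of a GUE matrix $H_0$ onto $V$, we have $\overline{\|H-H_0\|_2^2}=q$. By Eq. (5.1), $\langle M(E+i\eta)\rangle$ tends to its semicircle value for each fixed $\eta$. Eq. (3.12) carries this down to the real axis, so that $\rho\to\sqrt{4-E^2}/2\pi$ and $E$ is a bulk energy.

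### D. Sharpness

Let $0<|E|<\sqrt2$ and $E^2/4<\alpha\le1/2$. Take for $V$ the block-diagonal matrices with blocks of sizes $\lfloor\alpha N\rfloor$ and $N-\lfloor\alpha N\rfloor$. The blocks are independent GUE matrices, and they contribute the positive densities

$$\rho_1=\frac{\sqrt{4\alpha-E^2}}{2\pi},\qquad\rho_2=\frac{\sqrt{4(1-\alpha)-E^2}}{2\pi}.$$

The limit in Eq. (1.4) is then replaced by

$$\pi\delta(x)-\frac{\sin^2(\rho_1x/\rho)+\sin^2(\rho_2x/\rho)}{x^2},$$

which is not the GUE form. Here $q\to2\alpha(1-\alpha)$, which decreases to $q_{\rm c}(E)$ as $\alpha\downarrow E^2/4$. This proves the sharpness of (a) and (b).

The real symmetric matrices have $q\to1/2$ and satisfy the lower bound in (c) with $c_0=1/2$. They display the correlations of the orthogonal ensemble throughout $|E|<\sqrt2$, which proves the sharpness of (c). Some condition beyond a count is needed at $E=0$, because the $2N-1$ constraints that annul one row and column already pin a level there. We make no claim of sharpness at $|E|=\sqrt2$.

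## Appendix A

In this appendix we derive Eqs. (4.4)–(4.6). By (i) and Bessel's inequality, each family $b_a=A_a^{(j)}$ satisfies the equivalent bounds

$$\sum_a|\operatorname{Tr}b_aX|^2\le\frac CN\|X\|_{\rm HS}^2,\qquad\Big\|\sum_ax_ab_a\Big\|_{\rm HS}^2\le\frac CN\sum_a|x_a|^2 . \tag{A.1}$$

Let $y$ be a vector of $\mathbb C^N$, or of $\mathbb C^N\otimes\mathbb C^N$ with $b_a$ acting on the first factor. Applying the first bound to each row of an operator $X$, we find

$$\sum_a\|Xb_ay\|^2\le\frac CN\|X\|_{\rm HS}^2\|y\|^2 , \tag{A.2}$$

where $\|X\|_{\rm HS}^2$ is the sum of the squared moduli of the entries.

On $\mathbb C^N$, this gives $\sum_ab_a^\dagger b_a\le C$ and, by the Cauchy–Schwarz inequality, the first part of Eq. (4.4). For the second part we transpose the second factor, an operation that commutes with $\Phi_{jk}\otimes1$. We then use Eq. (A.2) with $X=Z^\Gamma$ and $\|Z^\Gamma\|_{\rm HS}\le N\|Z\|$.

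Next, let $b_a,b_a'$ be two such families, and let $\xi_a,\xi_a'$ be vectors. Then

$$\Big|\sum_{a,c}\xi_c^\dagger\,b_a^\dagger Zb_c'\,\xi_a'\Big|\le\frac CN\|Z^\Gamma\|\Big(\sum_c\|\xi_c\|^2\sum_a\|\xi_a'\|^2\Big)^{1/2}. \tag{A.3}$$

To verify this, use Latin indices for the first factor and Greek indices for the second, and put

$$u_{k\mu}^{(j,l)}=\sum_c(b_c')_{kl}^*\,(\xi_c)_{j\mu},\qquad v_{m\lambda}^{(j,l)}=\sum_a(b_a)_{mj}^*\,(\xi_a')_{l\lambda}.$$

The sum in Eq. (A.3) equals $\sum_{j,l}u^{(j,l)\dagger}Z^\Gamma v^{(j,l)}$, where $Z^\Gamma_{k\mu,m\lambda}=Z_{m\mu,k\lambda}$. The second bound in Eq. (A.1), applied to $u$ and $v$, completes the estimate.

Eq. (4.5) now follows from $\partial_a\partial_c^\dagger=\delta_{ac}+\partial_c^\dagger\partial_a$, with $\xi_c=\partial_c\psi$ and $\xi_a'=\partial_a\psi'$.

For Eq. (4.6) we use

$$\begin{aligned}\partial_a\partial_b\partial_c^\dagger\partial_e^\dagger={}&\delta_{ac}\delta_{be}+\delta_{ae}\delta_{bc}+\delta_{ac}\partial_e^\dagger\partial_b+\delta_{be}\partial_c^\dagger\partial_a\\&+\delta_{ae}\partial_c^\dagger\partial_b+\delta_{bc}\partial_e^\dagger\partial_a+\partial_c^\dagger\partial_e^\dagger\partial_a\partial_b ,\end{aligned}$$

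where $a,c$ belong to the first factor. The first two terms are those displayed in Eq. (4.6).

In the third term, the sum over $a=c$ replaces $Z$ by $(\Phi_{jk}\otimes1)[Z]$. Eq. (A.3) on the second factor, combined with Eq. (4.4), bounds the result by $Cd\|Z\|/\sqrt N$. The fourth term is symmetric to the third. The fifth and sixth reduce to these on replacing $Z$ by $Z\mathsf X$ and $\psi'$ by $\mathsf X\psi'$.

In the last term we regard $\mathbb C^N\otimes\mathbb C^N$ as a single factor. The families $b_a\otimes b_b'$ satisfy Eq. (A.1) with $C/N^2$, and $Z^\Gamma$ becomes the full transpose. This term is therefore $O(d^2\|Z\|/N^2)$.

## Appendix B

Here we prove Eq. (4.8). Let $L=\sum_aA_a\partial_a^\dagger$, so that $K_1=-UL$ and $K_2=-U^\dagger L$. By Eq. (2.4), $D=L+L^\dagger+U^\dagger+F[U]$. By Eq. (4.5), $L^\dagger UL=F[U]+O(d/N)$. Hence

$$D=(1-K_2^\dagger)\,U^\dagger(1-K_1)+O(d/N). \tag{B.1}$$

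We abbreviate $K=K_2$ and $\Phi=\Phi_{22}$. The bounded state $\varphi=U^\dagger(1-K_1)\psi$ then satisfies $\|(1-K^\dagger)\varphi\|\le C\epsilon$.

The matrix $f$ may be singular, so we regularize it. By Eqs. (4.3) and (4.4), $\Phi^r[1]=\langle\hat f\rangle\hat f+O((1-\gamma)^r)$ in operator norm. Fix $r_0\ge1$ such that $\Phi^{r_0}[1]\le Cf+1$, and put

$$h=f+\epsilon\sum_{r=0}^{r_0-1}\Phi^r[1].$$

Then $\epsilon\le h\le C$, $\Phi[h]\le(1+C\epsilon)h$ and $\Phi^n[1]\le Ch$. Write $\|\xi\|_h^2=(\xi,h\xi)$. Since $d^2/N\ll\epsilon^2$, Eq. (4.7) gives, for any state $\xi$,

$$\|K\xi\|_h^2\le(1+C\epsilon)\|\xi\|_h^2,\qquad\|K^n\xi\|\le C\|\xi\|_h,\qquad\|\xi\|\le\epsilon^{-1/2}\|\xi\|_h . \tag{B.2}$$

Let us choose $\xi=h^{-1}\varphi$. Telescoping, we find

$$\|\xi\|_h^2=(K^n\xi,\varphi)+\sum_{r<n}(K^r\xi,(1-K^\dagger)\varphi)\le C\big(1+n\epsilon^{1/2}\big)\|\xi\|_h ,$$

so that $\|\xi\|_h\le C$. Expanding the square then gives

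$$\|(K-1)\xi\|_h^2\le C\epsilon+2\operatorname{Re}(\xi,(1-K^\dagger)\varphi)\le C\epsilon^{1/2}.$$

Define $\zeta_2=\frac i2K^n\xi$ and $\zeta_1=\psi-\zeta_2$. By Eq. (B.2), both are bounded, $\|(K-1)\zeta_2\|\le C\epsilon^{1/4}$, and $\|K^n\xi-\xi\|_h\le Cn\epsilon^{1/4}\le C\theta^4$. The last bound implies $-2if\zeta_2=\varphi+O(\theta^4)$. Therefore

$$U^\dagger(1-K_1)\zeta_2=(U^\dagger-UK_2)\zeta_2=-2if\zeta_2+O(\theta^4)=\varphi+O(\theta^4).$$

Comparing this with the definition of $\varphi$, we see that $\|(K_j-1)\zeta_j\|\le C\theta^4$ for both $j=1,2$. It follows that

$$K_j^r\zeta_j=\zeta_j+O(\theta^2)\quad(r\le p),\qquad Q_j\zeta_j=\zeta_j+O(\theta^2). \tag{B.3}$$

It remains to show that $Q_j\zeta_k$ is small when $\{j,k\}=\{1,2\}$. For $r<r'<p$, Eqs. (4.7) and (B.3) give

$$\begin{aligned}(K_j^r\zeta_k,K_j^{r'}\zeta_k)&=(K_k^{r'-r}\zeta_k,\Phi_{jj}^r[1]\,K_j^{r'-r}\zeta_k)+O(\theta^2)\\&=(\zeta_k,\Phi_{kj}^{r'-r}\Phi_{jj}^r[1]\,\zeta_k)+O(\theta^2).\end{aligned}$$

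By Eq. (4.3), $1-\Phi_{kj}$ has a bounded inverse. The geometric sum of the matrices over $r'$ is thus bounded in $\|\cdot\|_2$, and by Eq. (4.4) also in operator norm. Hence

$$\|Q_j\zeta_k\|^2\le C/p+C\theta^2\le C\theta^2 .$$

Together with Eq. (B.3), this proves Eq. (4.8).
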